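\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ul}{\underline}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\proet}{\textup{pro\'et}}
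\newcommand{\Afd}{\mathrm{Afd}}
\newcommand{\dAfd}{\mathrm{dAfd}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\LocSys}{\mathrm{LocSys}_{p,n}}
\newcommand{\RLocSys}{\mathrm{RLocSys}_{p,n}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{A short construction of the derived moduli of $p$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ant\'onio proved that the continuous $p$-adic representations of the \'etale fundamental group of a smooth proper variety form an analytic stack, and that this stack has a derived enhancement whose cotangent complex is given by \'etale cohomology. We give a short proof of both theorems. The main point is a direct formula for the continuous functions with values in a derived affinoid algebra. With this formula one needs no enriched $\infty$-categories, no derived formal models and no integral lifts of derived representations.
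\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Mazur's deformation rings \cite{Maz}, and their derived versions due to Galatius and Venkatesh \cite{GV}, describe the representations of a profinite group that lift one fixed residual representation. For the fundamental group of a variety, a global moduli space was envisaged by Deligne \cite{Del}. Ant\'onio \cite{Ant} constructed such a space, together with a derived structure. Our aim is to reach his two main theorems by a shorter route.

Fix a complete non-archimedean extension $k$ of $\Q_p$, for instance $\Q_p$ itself. Fix also a connected smooth proper scheme $X$ over an algebraically closed field, whose characteristic may be $p$.

\begin{theorem}[Theorem \ref{thm:framed}, Propositions \ref{prop:quotient} and \ref{prop:classical}]\label{thm:A}
The functor
\[
\LocSys^\square(X)\colon A\longmapsto \Hom_{\mathrm{cont}}\big(\pi_1^{\et}(X),\GL_n(A)\big)
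\]
on $k$-affinoid algebras is representable by a $k$-analytic space. Its quotient by conjugation,
\[
\LocSys(X)=[\LocSys^\square(X)/\GL_n^{\an}],
\]
is a $k$-analytic stack, and the quotient map is a smooth atlas. For every $A$, the groupoid $\LocSys(X)(A)$ is naturally equivalent to that of pro-\'etale $A$-local systems of rank $n$ on $X$.
\end{theorem}

As in \cite{Ant}, we reduce to a free group and impose conditions on the generators of its subgroups of finite index. We use strict inequalities. The resulting loci are then open in a power of $\GL_n^{\an}$, so nothing has to be glued, and continuity follows from the compactness of $\Z_p[[t_1,\dots,t_s]]$. This use of profinite subrings of affinoid algebras is familiar from Chenevier \cite{Che}. Related results are Heuer's representation varieties \cite[\S 8]{Heu} and, on $\overline{\Q}_p$-points, the openness of the set of bounded representations \cite[Theorem 1.5]{MS}.

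The second theorem concerns the $\infty$-category $\dAfd_k$ of derived affinoid spaces of Porta and Yu \cite{PY1}.

\begin{theorem}\label{thm:B}
The following statements hold.
\begin{enumerate}
\item \textup{(Propositions \ref{prop:classical} and \ref{prop:descent})} The pro-\'etale local systems of rank $n$ on $X$ with derived affinoid coefficients form a stack
\[
\RLocSys(X)\colon\dAfd_k^{\op}\to\mathcal S,
\]
whose restriction to ordinary affinoid spaces is $\LocSys(X)$.
\item \textup{(Proposition \ref{prop:cotangent})} This stack has a global analytic cotangent complex. At a local system $L$ it is the perfect complex $\RG(X,\Ad L)^\vee[-1]$, where $\Ad L=L\otimes L^\vee$. In particular, for $k=\Q_p$ and a continuous $\rho\colon\pi_1^{\et}(X)\to\GL_n(\overline{\Q}_p)$,
\[
\mathbb L^{\an}_{\RLocSys(X),\rho}\simeq C^*_{\et}(X,\Ad\rho)^\vee[-1].
\]
\item \textup{(\S\ref{sec:final})} $\RLocSys(X)$ is a derived (geometric) $k$-analytic stack with truncation $\LocSys(X)$.
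\end{enumerate}
\end{theorem}

The obstacle is that the ring of functions $A$ of a derived affinoid space $Z$ has no topology. In \cite{Ant} a substitute is obtained from a formal model of $Z$, as an enrichment of perfect complexes in ind-pro-spaces. Removing the dependence on the model requires the derived Raynaud theorem \cite{Ant2}, and computing the cotangent complex requires lifting derived representations to the model up to retracts. Pridham \cite{Pri} later proposed to use sheaves on the pro-\'etale site, and we take this idea from him. To obtain coefficient sheaves, he develops a different model of derived analytic geometry, based on dg dagger algebras, and he notes that the construction is hard to imitate in other models.

We observe that no change of model is needed. The space $Z$ is finite over a polydisc $\Sp T$, and the Tate algebra $T$ does have a topology. We therefore declare the continuous $A$-valued functions on $W$ to be
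\[
C(W,T)\otimes_TA .
\]
The homotopy groups of this ring are $C(W,\pi_jA)$, which makes it independent of the polydisc and functorial in $Z$. A similar tensor product is used in \cite{FS} to give a condensed structure to abstract $\Z_\ell$-algebras.

We prove the representability of the framed functor in \S2. In \S3 we construct the coefficient rings and define local systems through their values on w-contractible schemes, as in \cite{HRS}. In \S4 we show that their cohomology is perfect and commutes with base change, by passing to a finite cover on which the monodromy is trivial modulo $p$. Such arguments are standard for ordinary coefficients; compare \cite[\S 1]{Pot}. In \S5 we conclude, as \cite{Ant} does, with the general representability criterion of Porta and Yu.

No result of \cite{Ant}, \cite{Ant2} or \cite{Pri} is used. Our enhancement is defined on the pro-\'etale site, and not by enriched functors out of the \'etale homotopy type. Remark \ref{rem:formal} shows that the two notions of continuous function agree. The theorems do not require a further comparison of the two formalisms, and we do not give one.

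\subsection{Notations and Conventions}\label{sec:conv}
We fix notation and list the standard facts that will be used.
\begin{enumerate}
\item $\mathcal S$ is the $\infty$-category of spaces. Tensor products and reductions modulo $p$ are derived, and $\pi_j=H^{-j}$. A stack is a hypercomplete sheaf for the \'etale topology of rigid geometry.

\item Affinoid algebras are strict. Analytic spaces are strict paracompact Berkovich spaces, which we also regard as rigid spaces \cite[1.6.1]{Ber}. We write $\D^m=\Sp T_m$ for the closed unit polydisc.

\item\label{it:affinoid} Affinoid algebras are Noetherian. Their finite modules have a unique Banach topology, for which all linear maps are continuous \cite[3.7.3]{BGR}. Coherent sheaves satisfy \'etale descent and have no higher \'etale cohomology on affinoid spaces \cite[\S 3.2]{JP}.

\item\label{it:derived} For $Z\in\dAfd_k$, the ring $A=\mathcal O(Z)$ is a connective derived $k$-algebra, $\pi_0A$ is the affinoid algebra of the truncation $\mathrm t_0Z$, and each $\pi_jA$ is finite over $\pi_0A$. Global sections identify coherent sheaves on $Z$, t-exactly, with the $A$-modules whose homotopy groups are finite over $\pi_0A$. \'Etale morphisms induce flat ring maps. See \cite[\S 3]{PY3}. We write $\Coh^{\ge c}(A)$ for the $c$-connective coherent modules and $\Coh^+(A)$ for their union. A morphism in $\dAfd_k$ is \emph{finite} if its truncation is.

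\item\label{it:proj} For a connective ring $R$, we write $\Vect(R)$ for the $\infty$-category of finite projective modules. A module $P$ lies in $\Vect(R)$ if and only if $\pi_0P$ is finite projective and $\pi_0P\otimes_{\pi_0R}\pi_jR\cong\pi_jP$ for all $j$ \cite[7.2.2.18]{HA}. In particular, $\pi_0$ detects equivalences in $\Vect(R)$.

\item\label{it:sga} We put $d=\dim X$. The group $\pi_1^{\et}(X)$ is topologically finitely generated \cite[X, 2.9]{SGA1}. For $Y$ finite \'etale over $X$, the groups $H^i(Y_{\et},\F_p)$ are finite, and they vanish for $i>2d$ \cite[XIV, 1.2; X, 4.3 and 5.2]{SGA4}.
\end{enumerate}

\section{Representability of the space of continuous homomorphisms}

In this section $G$ is any topologically finitely generated profinite group, and
\[
\LocSys^\square(G)(A)=\Hom_{\mathrm{cont}}(G,\GL_n(A)).
\]

\subsection{Framed representations}
Let $F$ be a free group of finite rank $r$ and $\widehat F$ its profinite completion. For an affinoid algebra $A$, let $A^\circ$ be the ring of power-bounded elements and $A^{\circ\circ}$ its open ideal of topologically nilpotent elements. Then $1+\Mat_n(A^{\circ\circ})$ is the kernel of $\GL_n(A^\circ)\to\GL_n(A^\circ/A^{\circ\circ})$, so it is an open subgroup of $\GL_n(A)$.

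\begin{lemma}\label{lem:extend}
A homomorphism $\rho\colon F\to\GL_n(A)$ extends continuously to $\widehat F$ if and only if $\rho(F')\subset 1+\Mat_n(A^{\circ\circ})$ for some subgroup $F'\subset F$ of finite index.
\end{lemma}

\begin{proof}
The condition is necessary because $1+\Mat_n(A^{\circ\circ})$ is open. Conversely, given $F'$, choose finitely many generators $\sigma_i$ for it. Let $a_1,\dots,a_s\in A^{\circ\circ}$ be the entries of the matrices $\rho(\sigma_i)-1$. There is a continuous ring homomorphism
\[
\Lambda=\Z_p[[t_1,\dots,t_s]]\longrightarrow A,\qquad t_j\longmapsto a_j .
\]
Each $\rho(\sigma_i)$ is the image of a matrix congruent to $1$ modulo the maximal ideal of $\Lambda$. Hence $\rho(F')$ lies in the image of the compact group $\GL_n(\Lambda)$. Since $F'$ has finite index, the closure of $\rho(F)$ is compact. It is also Hausdorff and totally disconnected, so it is a profinite group, and $\rho$ extends to $\widehat F$.
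\end{proof}

\begin{theorem}\label{thm:framed}
The functor $\LocSys^\square(G)$ is representable by a separated $k$-analytic space.
\end{theorem}

\begin{proof}
The space $(\GL_n^{\an})^r$ represents $A\mapsto\Hom(F,\GL_n(A))$. Let $\rho^{\mathrm u}$ be the universal homomorphism. For $F'\subset F$ of finite index, let $\Omega_{F'}$ be the set of Berkovich points at which all entries of $\rho^{\mathrm u}(\sigma)-1$ have absolute value $<1$ for all $\sigma\in F'$. It suffices to impose this on finitely many generators of $F'$, so $\Omega_{F'}$ is open and $\sigma$-compact. The union $\Omega$ of this countable directed family is thus a paracompact open subspace.

By compactness, a morphism from $\Sp A$ lands in $\Omega$ if and only if it lands in some $\Omega_{F'}$. An element of $A$ is topologically nilpotent exactly when its absolute value is $<1$ at every point. So Lemma \ref{lem:extend} says that $\Omega$ represents $\LocSys^\square(\widehat F)$.

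Now write $G=\widehat F/N$. For each $g\in N$, the rule $\rho\mapsto\rho(g)$ is natural in $A$, so it defines a morphism $\Omega\to\GL_n^{\an}$. Since affinoid algebras are Noetherian, the equations $\rho(g)=1$, for all $g\in N$, generate a coherent ideal. The corresponding closed subspace of $\Omega$ represents $\LocSys^\square(G)$.
\end{proof}

\subsection{The quotient stack}
A \emph{representation of $G$ over $A$} is a pair $(P,\rho)$, where $P$ is a finite projective $A$-module and $\rho\colon G\to\Aut_A(P)$ is a continuous homomorphism.

\begin{proposition}\label{prop:quotient}
Representations of $G$ form a stack. Its rank $n$ part is the quotient
\[
\LocSys(G)=[\LocSys^\square(G)/\GL_n^{\an}].
\]
This is a $k$-analytic stack with smooth atlas $\LocSys^\square(G)$.
\end{proposition}

\begin{proof}
The module $P$ and the automorphisms $\rho(g)$ descend along an \'etale covering $\Sp A'\to\Sp A$, by \S\ref{sec:conv}(\ref{it:affinoid}). Continuity descends too. Indeed, $\End(P)$ is the equalizer of two continuous maps out of $\End(P\otimes_AA')$, so it has the subspace topology by the open mapping theorem.

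The space $\LocSys^\square(G)$ classifies representations of rank $n$ together with a basis. It is therefore a $\GL_n^{\an}$-torsor over the stack of such representations, which identifies that stack with the quotient. The fibre of the atlas over $(P,\rho)$ is the space of bases of $P$, which is smooth and surjective over $\Sp A$. The fibre of the diagonal over $(P,\rho)$ and $(P',\rho')$ is the closed subspace of equivariant maps in the analytic space $\Isom(P,P')$. Hence the quotient is geometric.
\end{proof}

\section{Moduli of derived pro-\'etale local systems}

From now on $G=\pi_1^{\et}(X)$. We attach to each derived affinoid space a sheaf of rings on $X_{\proet}$, and we study the finite projective modules over it.

\subsection{Preliminaries on the pro-\'etale site}
Let $\cW$ be the category of w-contractible affine objects of $X_{\proet}$, with the usual bound on cardinalities. We use the following results of Bhatt and Scholze.
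\begin{enumerate}
\item[(P1)] Every object of $X_{\proet}$ is covered by objects of $\cW$, and every covering of an object of $\cW$ splits \cite[\S 2.4, 4.2.8]{BS}. Hence a hypercomplete sheaf is the same as a functor on $\cW^{\op}$ taking finite disjoint unions to products. Homotopy sheaves, limits and tensor products are computed on each $W\in\cW$, and $\RG(X,\cF)=\lim_W\cF(W)$.
\item[(P2)] For a topological space $V$, the continuous maps $W\mapsto C(W,V)$ form a sheaf $\ul V$. It is constant if $V$ is discrete \cite[4.2.12]{BS}. If $V$ is totally disconnected, these maps factor through the profinite set $\pi_0W$.
\item[(P3)] An \'etale sheaf has the same \'etale and pro-\'etale cohomology \cite[5.1.6]{BS}.
\item[(P4)] Since $X$ is normal, every locally constant sheaf of sets on $X_{\proet}$ is a disjoint union of finite \'etale covers \cite[7.4.1, 7.4.10]{BS}.
\end{enumerate}
We write $\widetilde X\to X$ for the limit of the pointed connected finite Galois covers of $X$. It is a connected pro-\'etale $\ul G$-torsor.

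\subsection{Continuous functions with derived values}

\begin{lemma}\label{lem:flat}
Let $W\in\cW$. The functor $C(W,-)$ preserves exact complexes of Banach spaces. If $B$ is an affinoid algebra and $M$ is a finite $B$-module, then
\[
C(W,B)\otimes_BM\simeq C(W,M).
\]
In particular, $C(W,B)$ is flat over $B$.
\end{lemma}

\begin{proof}
Closed subspaces of $\Q_p$-Banach spaces are complemented \cite[10.5]{Sch}. By the open mapping theorem, an exact complex of Banach spaces therefore has a continuous $\Q_p$-linear contracting homotopy. This gives the first claim. For the second, apply the first to a resolution of $M$ by finite free modules.
\end{proof}

Every $Z\in\dAfd_k$ has a finite morphism to a polydisc. To get one, lift affinoid generators of $\pi_0\mathcal O(Z)$ to $\mathcal O(Z)$. The resulting map to affine space factors through the polydisc, because its truncation does. To make our construction functorial, we use all maps to polydiscs at once.

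\begin{construction}\label{con:ring}
Let $Z\in\dAfd_k$ and $A=\mathcal O(Z)$. Let $I$ be the opposite of the $\infty$-category of polydiscs under $Z$. Its objects are the morphisms $i\colon Z\to\D^m$ with $m\ge0$. For $W\in\cW$ put
\[
\ul A(W)=\colim_{(i\colon Z\to\D^m)\in I}\ C(W,T_m)\otimes_{T_m}A ,
\]
the colimit being taken in derived $A$-algebras. This is a left Kan extension along $i\mapsto Z$, so it is functorial in $Z$ as well as in $W$.
\end{construction}

\begin{proposition}\label{prop:ring}
For every finite $i\colon Z\to\D^m$, the map $C(W,T_m)\otimes_{T_m}A\to\ul A(W)$ is an equivalence. In particular, $\ul A$ is a sheaf. Moreover:
\begin{enumerate}
\item For $M\in\Coh^+(A)$ we have $\pi_j(\ul A\otimes_AM)\cong\ul{\pi_jM}$, naturally in $Z$ and $M$. For discrete $A$, the sheaf $\ul A$ is thus the one of \textup{(P2)}.
\item If $Z'\to Z$ is finite and $A'=\mathcal O(Z')$, then $\ul A\otimes_AA'\simeq\ul{A'}$.
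\end{enumerate}
\end{proposition}

\begin{proof}
For any $i\in I$, flatness and multiplication give a natural map
\begin{equation}\label{eq:mult}
\pi_j\big(C(W,T_m)\otimes_{T_m}M\big)=C(W,T_m)\otimes_{T_m}\pi_jM\longrightarrow C(W,\pi_jM).
\end{equation}
If $i$ is finite, then $\pi_jM$ is a finite $T_m$-module, and its Banach topologies over $T_m$ and over $\pi_0A$ agree. So \eqref{eq:mult} is bijective by Lemma \ref{lem:flat}. Let $J\subset I$ be the full subcategory of finite morphisms. Taking $M=A$, we see that the diagram of Construction \ref{con:ring} sends every arrow of $J$ to an equivalence.

Fix $i_0\in J$. For any $i\in I$, the morphism $(i,i_0)$ to the product of the two polydiscs is finite. For $i'\in J_{i/}$ we have natural arrows
\[
i'\longrightarrow(i',i_0)\longleftarrow(i,i_0)
\]
in $J_{i/}$. They connect the identity functor to a constant functor, so $J_{i/}$ is weakly contractible. Hence $J$ is cofinal in $I$ \cite[4.1.3.1]{HTT}. Taking for $i$ the initial object $Z\to\D^0$, we see that $J$ itself is weakly contractible. The colimit is therefore equivalent to its term at any object of $J$.

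Now (1) follows from \eqref{eq:mult}. For (2), compute both sides with a finite morphism $Z\to\D^m$ and its composite with $Z'\to Z$, which is again finite.
\end{proof}

\begin{remark}\label{rem:formal}
This remark is not used below. Let $k/\Q_p$ be finite and let $\mathfrak A$ be a derived formal model of $A$. Write $\pi_0W=\lim_\alpha S_\alpha$ with $S_\alpha$ finite. Then
\[
\ul A(W)\simeq\Big(\lim_j\ \colim_\alpha\ (\mathfrak A/p^j)^{S_\alpha}\Big)[1/p].
\]
Indeed, choose $T_m^\circ\to\mathfrak A$ surjective on $\pi_0$. Then $\mathfrak A$ is almost perfect over $T_m^\circ$, so $C(W,T_m^\circ)\otimes_{T_m^\circ}\mathfrak A$ is $p$-complete. Its reduction modulo $p^j$ is $\colim_\alpha(\mathfrak A/p^j)^{S_\alpha}$, and inverting $p$ gives $\ul A(W)$. The right-hand side of the formula is the space of maps from $\pi_0W$ to the ind-pro-space by which \cite{Ant} expresses continuity.
\end{remark}

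\subsection{The moduli functor}

\begin{definition}
For $Z\in\dAfd_k$ with $A=\mathcal O(Z)$, the $\infty$-category of \emph{pro-\'etale $A$-local systems} on $X$ is
\[
\Loc(Z)=\lim_{W\in\cW^{\op}}\Vect(\ul A(W)).
\]
An object is thus a sheaf $L$ of $\ul A$-modules such that each $L(W)$ is finite projective and $L(W)\otimes_{\ul A(W)}\ul A(W')\simeq L(W')$ for all $W'\to W$ in $\cW$. We define $\RLocSys(X)(Z)$ to be the space of objects of rank $n$ in $\Loc(Z)$.
\end{definition}

By Proposition \ref{prop:ring}(1), the pullback of $L$ to $\mathrm t_0Z$ is $\pi_0L$. For ordinary coefficients we recover the usual notion, by the following variant of \cite[7.4.7]{BS}.

\begin{proposition}\label{prop:classical}
Let $A$ be an affinoid algebra. The objects of $\Loc(\Sp A)$ are the sheaves of $\ul A$-modules that are locally isomorphic to $\ul P$ for some finite projective $A$-module $P$. Descending $\ul P$ along $\widetilde X\to X$ defines an equivalence, natural in $A$, from representations $(P,\rho)$ of $G$ to $\Loc(\Sp A)$. In particular,
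\[
\RLocSys(X)(\Sp A)\simeq\LocSys(X)(A).
\]
\end{proposition}

\begin{proof}
A finite projective $C(W,A)$-module is the image of a continuous family of idempotent matrices $e(s)$, for $s\in\pi_0W$. For $s$ near $s_0$, the matrix
\[
e(s)e(s_0)+(1-e(s))(1-e(s_0))
\]
is invertible and conjugates $e(s_0)$ to $e(s)$. So an object $L$ of $\Loc(\Sp A)$ is locally of the form $\ul P$. The isomorphism class of $P$ is a section of a constant sheaf on the connected scheme $X$, so a single $P$ suffices. Conversely, a sheaf locally isomorphic to $\ul P$ is isomorphic to it over each $W\in\cW$, by (P1), and so lies in $\Loc(\Sp A)$.

We claim that $L$ becomes isomorphic to $\ul P$ over $\widetilde X$. Put $H=\Aut_A(P)$, and let $\cT$ be the $\ul H$-torsor of isomorphisms $\ul P\to L$. Choose an operator norm on $\End(P)$. The subgroups $H_j=\{h:\|h-1\|\le p^{-j}\}$, for $j\ge1$, are open, and $H=\lim_jH/H_j$ by completeness. Hence $\cT=\lim_j\cT/\ul{H_j}$. Each $\cT/\ul{H_j}$ is locally constant with fibre $H/H_j$, so it is constant over $\widetilde X$ by (P4). As $\widetilde X$ is connected, the sets $(\cT/\ul{H_j})(\widetilde X)$ form a tower of nonempty sets with surjective transition maps. Thus $\cT(\widetilde X)$ is nonempty, as claimed.

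Finally, connectedness of $\widetilde X$ gives $\ul H(\widetilde X\times_X\widetilde X)=C(G,H)$. A descent datum on $\ul P$ is therefore a continuous homomorphism $G\to H$. For the same reason, a morphism of descent data is an equivariant linear map. The last assertion follows from Proposition \ref{prop:quotient}.
\end{proof}

In particular, the local systems with free fibre correspond to continuous homomorphisms $G\to\GL_n(A)$ up to conjugation.

\begin{proposition}\label{prop:descent}
The functor $\RLocSys(X)$ is a stack on $\dAfd_k$.
\end{proposition}

\begin{proof}
It takes finite disjoint unions to products, by Proposition \ref{prop:ring}(2). Since affinoid spaces are quasi-compact, it remains to treat an \'etale hypercovering $Z_\bullet\to Z$ in $\dAfd_k$. Put $A^\bullet=\mathcal O(Z_\bullet)$, and let $L^\bullet\in\lim\Loc(Z_\bullet)$. By Propositions \ref{prop:quotient} and \ref{prop:classical}, $\pi_0L^\bullet$ descends to some $E\in\Loc(\mathrm t_0Z)$. Then
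\[
\pi_jL^\bullet(W)=E(W)\otimes_{C(W,\pi_0A)}C(W,\pi_jA^\bullet).
\]
By \S\ref{sec:conv}(\ref{it:affinoid}) and (\ref{it:derived}), $\pi_jA^\bullet$ is a resolution of $\pi_jA$ by Banach spaces. It stays a resolution after applying $C(W,-)$ and tensoring with the projective module $E(W)$. Hence $L(W)=\operatorname{Tot}L^\bullet(W)$ has homotopy groups
\[
\pi_jL(W)=E(W)\otimes_{C(W,\pi_0A)}C(W,\pi_jA).
\]
By \S\ref{sec:conv}(\ref{it:proj}), $L(W)$ is finite projective over $\ul A(W)$. The base change maps from $L(W)$ to $L(W')$ and to $L^i(W)$ are equivalences, since they are so on $\pi_0$. Thus $L$ lies in $\Loc(Z)$ and pulls back to $L^\bullet$. If $L^\bullet$ is the pullback of some $L'\in\Loc(Z)$, the same formula shows that $L'\to L$ is an equivalence. So totalization is inverse to pullback. Finally, having rank $n$ is a local condition.
\end{proof}

\section{\'Etale cohomology of families of local systems}

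We show that the cohomology of a local system is perfect and commutes with base change. Lattices are needed only for ordinary coefficients.

\subsection{Affinoid coefficients}
We use the derived Nakayama lemma \cite[Tag 091N]{St}: if a complex $N$ is derived $p$-complete and $N/p$ has no cohomology in degrees $>i$, then neither has $N$. In particular, $N/p\simeq0$ implies $N\simeq0$.

\begin{lemma}\label{lem:coh}
Let $A$ be an affinoid algebra and $E\in\Loc(\Sp A)$. Then $\RG(X,E)$ is a perfect $A$-module. For every Banach $A$-module $V$, the natural map
\[
\RG(X,E)\otimes_AV\longrightarrow\RG(X,E\otimes_{\ul A}\ul V)
\]
is an equivalence, and both sides lie in cohomological degrees $[0,2d]$.
\end{lemma}

\begin{proof}
The assertions pass to direct summands. After adding a trivial representation, we may therefore assume that $E$ comes from some $\rho\colon G\to\GL_m(A)$. Choose an open bounded subring $A_0\subset A$ and an open bounded $A_0$-submodule $V_0\subset V$. Choose a connected finite \'etale cover $Y\to X$ with $\rho(\pi_1^{\et}(Y))\subset1+p\Mat_m(A_0)$. On sheaves of $\Q$-vector spaces, the trace makes $\RG(X,-)$ a natural retract of $\RG(Y,-)$. So it suffices to work on $Y$.

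Let $\mathcal V$ be the sheaf on $Y$ attached to the representation $V_0^m$, and put $K(V_0)=\RG(Y,\mathcal V)$. The sections of $\mathcal V$ over a w-contractible affine $W$ are isomorphic to $C(W,V_0)^m$. Hence $\mathcal V$ is $p$-torsion free and derived $p$-complete, $\mathcal V[1/p]=E\otimes_{\ul A}\ul V$, and $\mathcal V/p$ is the constant sheaf $(V_0/p)^m$. Cohomology of sheaves on $Y$ commutes with filtered colimits, as $Y$ is quasi-compact and separated. Using (P3), we find that $K(V_0)$ is derived $p$-complete and that
\begin{equation}\label{eq:modp}
K(V_0)[1/p]\simeq\RG(Y,E\otimes_{\ul A}\ul V),\qquad
K(V_0)/p\simeq\RG(Y_{\et},\F_p)\otimes_{\F_p}(V_0/p)^m .
\end{equation}

Take first $V_0=A_0$. By \S\ref{sec:conv}(\ref{it:sga}), the cohomology modules of $K(A_0)/p$ are finite free over $A_0/p$ and lie in degrees $[0,2d]$. Let $i$ be the top nonzero degree. By Nakayama, $H^{i+1}(K(A_0))=0$, so a basis of $H^i(K(A_0)/p)$ lifts to a map $A_0^b[-i]\to K(A_0)$. Its cone is derived complete. The reduction of the cone has the same cohomology as $K(A_0)/p$, except that $H^i$ is now zero. Repeating this, we reach the zero complex. Thus $K(A_0)$ is a finite iterated extension of modules $A_0^b[-i]$ with $0\le i\le2d$.

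It follows that $K(A_0)$ is perfect, and that $K(A_0)\otimes_{A_0}V_0$ is derived complete and lies in degrees $[0,2d]$. The map $K(A_0)\otimes_{A_0}V_0\to K(V_0)$ is an equivalence modulo $p$ by \eqref{eq:modp}, so it is an equivalence. Inverting $p$ finishes the proof.
\end{proof}

\subsection{Derived coefficients}

\begin{proposition}\label{prop:coh}
Let $Z\in\dAfd_k$, $A=\mathcal O(Z)$ and $L\in\Loc(Z)$. Put $K=\RG(X,L)$.
\begin{enumerate}
\item For $M\in\Coh^+(A)$, the map $K\otimes_AM\to\RG(X,L\otimes_AM)$ is an equivalence.
\item The $A$-module $K$ is perfect.
\item For every $f\colon Z'\to Z$ in $\dAfd_k$, with $A'=\mathcal O(Z')$, the map $K\otimes_AA'\to\RG(X,f^*L)$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=\pi_0L$. By Proposition \ref{prop:ring}(1),
\[
\pi_j(L\otimes_AM)=E\otimes_{\ul{\pi_0A}}\ul{\pi_jM}.
\]
By Lemma \ref{lem:coh}, the cohomology modules of this sheaf are finite and lie in degrees $[0,2d]$. By (P1), $L\otimes_AM$ is the limit of its Postnikov tower, and after applying $\RG(X,-)$ the tower stabilizes in each degree. So $M\mapsto\RG(X,L\otimes_AM)$ sends $\Coh^{\ge c}(A)$ into $\Coh^{\ge c-2d}(A)$. In particular, $K\in\Coh^{\ge-2d}(A)$.

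Both sides of (1) are exact in $M$, agree on perfect modules, and are $(c-2d)$-connective for $M\in\Coh^{\ge c}(A)$. For every $c$, a given $M$ receives a map from a perfect module with cofibre in $\Coh^{\ge c}(A)$. The cofibre of the map in (1) is therefore $(c-2d)$-connective for all $c$, so it vanishes.

For a finite $\pi_0A$-module $N$, part (1) gives $K\otimes_AN\simeq\RG(X,E\otimes_{\ul{\pi_0A}}\ul N)$, which has no positive homotopy groups. Thus $K$ is an object of $\Coh^+(A)$ of finite Tor-amplitude. Such a module is perfect \cite[7.2.4.17, 7.2.4.23]{HA}, which proves (2).

The map in (3) is a map of perfect $A'$-modules, so it may be tested after tensoring with $\pi_0A'$. By (1), it then becomes the map of Lemma \ref{lem:coh} for $E$ and the Banach $\pi_0A$-module $V=\pi_0A'$.
\end{proof}

\section{Representability of the derived moduli}

\subsection{The criterion of Porta and Yu}
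We recall the definitions of \cite[\S\S 5--7]{PY2}. Let $Z\in\dAfd_k$ and $A=\mathcal O(Z)$. Each $M\in\Coh^{\ge0}(A)$ defines a split square-zero extension $Z\to Z[M]$, with ring of functions $A\oplus M$. An analytic derivation $\delta$ is a retraction $Z[M]\to Z$. For $M\in\Coh^{\ge1}(A)$, the pushout of $\delta$ and the zero derivation is a derived affinoid space $Z_\delta$, with ring of functions $A\times_{A\oplus M}A$. For $M\in\Coh^{\ge0}(A)$ and the zero derivation into $M[1]$, this pushout is $Z[M]$.

\begin{theorem}[{\cite[Theorem 7.1]{PY2}}]\label{thm:PY}
A stack $\cF$ on $\dAfd_k$ is a derived $k$-analytic stack if it satisfies the following conditions.
\begin{enumerate}
\item Its restriction to ordinary affinoid spaces is a $k$-analytic stack.
\item It is convergent: $\cF(Z)\simeq\lim_j\cF(\mathrm t_{\le j}Z)$ for all $Z$.
\item It is infinitesimally cartesian: $\cF(Z_\delta)\simeq\cF(Z)\times_{\cF(Z[M])}\cF(Z)$ for all $Z$, all $M\in\Coh^{\ge1}(A)$ and all $\delta$.
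\item It has a global analytic cotangent complex: for each $x\in\cF(Z)$, the functor
\[
\mathrm{Der}_x(M)=\mathrm{fib}_x\big(\cF(Z[M])\to\cF(Z)\big),\qquad M\in\Coh^{\ge0}(A),
\]
is corepresented by some $\mathbb L^{\an}_{\cF,x}\in\Coh^+(A)$, compatibly with pullback in $Z$.
\end{enumerate}
\end{theorem}

\subsection{Deformation theory of local systems}

\begin{proposition}\label{prop:postnikov}
The stack $\RLocSys(X)$ is convergent and infinitesimally cartesian.
\end{proposition}

\begin{proof}
Limits commute with limits, and nilpotent thickenings do not affect the rank. So it suffices to treat the functor $Z\mapsto\Vect(\ul A(W))$ for a fixed $W\in\cW$.

Put $R=\ul A(W)$. By Proposition \ref{prop:ring}(1), the ring attached to $\mathrm t_{\le j}Z$ is $\tau_{\le j}R$. The functor $\Vect(R)\to\lim_j\Vect(\tau_{\le j}R)$ is an equivalence: by \S\ref{sec:conv}(\ref{it:proj}), the limit of a compatible system is finite projective, and taking this limit gives an inverse. This proves convergence.

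Next put $A_\delta=\mathcal O(Z_\delta)$. Both $Z$ and $Z[M]$ are finite over $Z_\delta$. Tensoring $A_\delta\simeq A\times_{A\oplus M}A$ with $\ul{A_\delta}(W)$ over $A_\delta$, we get from Proposition \ref{prop:ring}(2) that
\[
\ul{A_\delta}(W)\simeq\ul A(W)\times_{\ul{A\oplus M}(W)}\ul A(W).
\]
The two maps to $\ul{A\oplus M}(W)$ are surjective on $\pi_0$. Milnor patching \cite[16.2.0.2, 16.2.3.1]{SAG} says that $\Vect$ preserves fibre products of connective rings along such maps.
\end{proof}

The tangent space is now computed by the usual looping argument, which also appears in \cite[\S 5.2]{Ant}.

\begin{proposition}\label{prop:cotangent}
The stack $\RLocSys(X)$ has a global analytic cotangent complex. Its value at $L\in\RLocSys(X)(Z)$ is the perfect module $\RG(X,\Ad L)^\vee[-1]$.
\end{proposition}

\begin{proof}
Let $M\in\Coh^{\ge0}(A)$. Apply Proposition \ref{prop:postnikov} to the zero derivation into $M[1]$ and take fibres over $L$. This identifies $\mathrm{Der}_L(M)$ with the loop space of $\mathrm{Der}_L(M[1])$ at the trivial deformation, which is $L\otimes_A(A\oplus M[1])$ by Proposition \ref{prop:ring}(2). A loop is an automorphism of this local system lifting the identity of $L$. Every endomorphism lifting the identity is invertible, since it is so on $\pi_0$. By adjunction, $\mathrm{Der}_L(M)$ is thus the fibre over the identity of
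\[
\Map_{\ul A}\big(L,\ L\oplus(L\otimes_AM[1])\big)\longrightarrow\Map_{\ul A}(L,L).
\]
Put $K=\RG(X,\Ad L)$. Parts (1) and (2) of Proposition \ref{prop:coh} now give
\[
\mathrm{Der}_L(M)\simeq\Omega^\infty\RG(X,\Ad L\otimes_AM[1])\simeq\Omega^\infty(K\otimes_AM[1])\simeq\Map_A(K^\vee[-1],M).
\]
These equivalences are natural in $Z$, $L$ and $M$. For $f\colon Z'\to Z$, the comparison map of cotangent complexes is therefore the shifted dual of $K\otimes_A\mathcal O(Z')\to\RG(X,\Ad f^*L)$. It is an equivalence by Proposition \ref{prop:coh}(3).
\end{proof}

\subsection{Proof of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The group $G=\pi_1^{\et}(X)$ is topologically finitely generated, so Theorem \ref{thm:framed} and Proposition \ref{prop:quotient} apply to it. The description by local systems is Proposition \ref{prop:classical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
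Part (1) consists of Propositions \ref{prop:classical} and \ref{prop:descent}. Part (3) follows from Theorem \ref{thm:PY}, whose hypotheses hold by part (1), Theorem \ref{thm:A}, and Propositions \ref{prop:postnikov} and \ref{prop:cotangent}.

The general formula in (2) is Proposition \ref{prop:cotangent}. It remains to read it at a continuous $\rho\colon G\to\GL_n(\overline{\Q}_p)$. The entries of the images of finitely many topological generators of $G$ lie in a finite extension $k'$ of $\Q_p$. As $k'$ is closed, $\rho$ takes values in $\GL_n(k')$ and defines a local system $L$ over $\Sp k'$. The cotangent complex at $\rho$ is the extension of scalars to $\overline{\Q}_p$ of the one at $L$. If $\Lambda$ is a $G$-stable lattice in $\Mat_n(k')$, then (P1) and (P3) give
\[
\RG(X,\Ad L)\simeq\big(\lim_j\RG(X_{\et},\Lambda/p^j)\big)[1/p].
\]
The extension of scalars of the right-hand side to $\overline{\Q}_p$ is, by definition, $C^*_{\et}(X,\Ad\rho)$.
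\end{proof}

\begin{remark}
The smoothness of $X$ entered only through normality, in (P4). Both theorems therefore hold for every connected normal proper scheme over an algebraically closed field.
\end{remark}

\end{document}
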